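\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.73,0.75}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}

\title{Tube estimates under a weak H\"ormander condition\\ via It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Pigato's exponential bounds for the probability that a planar diffusion, under a local weak H\"ormander condition, stays in a non-isotropic tube around a skeleton path. In the coordinates that turn the sections of the tube into the unit disc, the process is a small perturbation of Brownian motion and its integral. The two bounds then follow from It\^o's formula, applied to two explicit functions on the whole time interval. No density estimate, Malliavin calculus, change of measure or time discretization is needed.
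\end{abstract}

\smallskip
\noindent{\small\emph{Keywords}: Tube estimates, weak H\"ormander condition, Kolmogorov diffusion, barrier functions}

\tableofcontents

\section{Introduction}

Let $W$ be a real Brownian motion and let $X$ be the diffusion in $\R^2$ given by the Stratonovich equation
\begin{equation}\label{sde}
X_t=x_0+\int_0^t\s(X_s)\circ dW_s+\int_0^t b(X_s)\,ds,\qquad t\in[0,T].
\end{equation}
Replacing the noise by a control $\phi\in L^2[0,T]$ gives the skeleton path
\begin{equation}\label{skeleton}
x_t=x_0+\int_0^t\s(x_s)\phi_s\,ds+\int_0^t b(x_s)\,ds .
\end{equation}
Suppose that $\s$ and $[\s,b]$ span the plane near this path. The natural tube of radius $R_t$ around it has width $R_t^{1/2}$ along $\s$ and $R_t^{3/2}$ along $[\s,b]$. Pigato \cite{P} proved that, when $\partial_\s\s$ is parallel to $\s$, the probability of staying in this tube decays exponentially in $\int_0^T(1/R_t+\phi_t^2)\,dt$, with constants depending explicitly on local bounds for the coefficients. The purpose of this article is to prove his theorem by elementary means.

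Tube probabilities go back to the support theorem of Stroock and Varadhan \cite{SV}. Quantitative lower bounds for It\^o processes are due to Bally, Fern\'andez and Meda \cite{BFM}. The proof in \cite{P} follows their concatenation scheme. It first obtains two-sided bounds for the density in short time, through Malliavin calculus and a local inversion argument, and then chains these bounds along a time grid. Bally, Caramellino and Pigato \cite{BCP} take the same route under a strong H\"ormander condition. Sharp asymptotics for degenerate diffusions are known for other tubes: see \cite{C} for the Kolmogorov diffusion, and Huang, Zhang and Zimmer \cite{HZZ} for tubes that constrain the noisy component around a fixed smooth path.

Our proof avoids densities altogether. We write $X_t-x_t$ in the moving frame formed by the axes of the tube. If the radius is small and varies slowly, one Taylor expansion shows that the resulting process $(U,V)$ is, up to a deterministic change of time, a small perturbation of $dU=dW$, $dV=U\,dt$. For every such perturbation, the functions
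\[
2-u^2\qquad\text{and}\qquad \big(1-u^2-9v^2-(u+3v)^2\big)_+^3
\]
yield a supermartingale and a submartingale, hence the upper and the lower bound. A general radius is handled by comparison with a Lipschitz one. The short-time density theorem of \cite{P} is neither used nor reproved.

The ingredients have classical origins. A power of $(1-|z|^2)_+$ is the standard barrier for nondegenerate equations, as in Krylov and Safonov \cite{KS}. Adding a mixed term to a quadratic form in order to exploit the transport is the basic device of hypocoercivity \cite{V}. Barriers for Kolmogorov operators are constructed, for other purposes, by Abedin and Tralli \cite{AT} and by Garofalo \cite{G}. The regularization of the radius is the Pasch--Hausdorff envelope \cite{RW}. What we add is the observation that, in the moving frame, one fixed barrier serves along the entire tube. The proofs below use none of these works.

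Section \ref{sec:results} contains the statement and comments on its constants. In Section \ref{sec:barriers} we estimate exit probabilities for perturbations of the Kolmogorov diffusion. In Section \ref{sec:development} we show that \eqref{sde} is such a perturbation in the moving frame, and in Section \ref{sec:tube} we deduce the theorem.

\section{Notations and results}\label{sec:results}

\subsection{Notations}

We write $\partial_gf=(\nabla f)g$ and $[f,g]=\partial_fg-\partial_gf$ for vector fields $f,g$, and $e_1,e_2$ for the canonical basis of $\R^2$. For an invertible matrix $M$ we put $|\xi|_M=|M^{-1}\xi|$. Given $\s,b\in C^5(\R^2)$ and $R>0$, let
\[
\beta=[\s,b],\qquad A=(\s,\beta),\qquad A_R=(R^{1/2}\s,\,R^{3/2}\beta).
\]
Let $\lambda(y)$ be the smallest singular value of $A(y)$, and let
\[
n(y)=\sum_{0\le|\alpha|\le5}\big(|\partial^\alpha\s(y)|+|\partial^\alpha b(y)|\big).
\]
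We fix $\phi$ and a solution $(x_t)_{t\in[0,T]}$ of \eqref{skeleton}. The tube event associated with a positive function $R$ on $[0,T]$ is
\[
\cT(R)=\Big\{\sup_{t\le T}|X_t-x_t|_{A_{R_t}(x_t)}\le1\Big\}.
\]
It increases with $R$. An exploding trajectory leaves every tube, and we only follow $X$ up to an exit time, so no global assumption on the coefficients is required.

For $\mu\ge1$ and $h>0$, the class $L(\mu,h)$ consists of the measurable $f:[0,T]\to[0,\infty)$ such that $f(t)\le\mu f(s)$ whenever $|t-s|\le h$. It is stable under sums and under reciprocals of positive functions. A product of elements of $L(\mu,h)$ and $L(\mu',h)$ lies in $L(\mu\mu',h)$.

\subsection{Tube estimate}

The hypotheses are those of \cite{P}. We are given $R_\cdot,\lambda_\cdot:[0,T]\to(0,1]$, $n_\cdot:[0,T]\to[1,\infty)$ and a differentiable scalar function $\kappa$. The first three conditions are required for all $t\in[0,T]$ and all $y$ with $|y-x_t|<1$.
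\begin{itemize}
\item[\bf H1] $\lambda(y)\ge\lambda_t$.
\item[\bf H2] $n(y)\le n_t$.
\item[\bf H3] $\partial_\s\s(y)=\kappa(y)\s(y)$, with $|\kappa(y)|\le n(y)$ and $|\nabla\kappa(y)|\le n(y)$.
\item[\bf H4] $\phi_\cdot^2,\ \lambda_\cdot,\ n_\cdot,\ R_\cdot\in L(\mu,h)$ for some $\mu\ge1$, $h>0$.
\end{itemize}
Put $N_t=n_t/\lambda_t\ge1$. For positive constants $K,q,K_*,q_*$, define
\begin{gather*}
H_t=K(\mu N_t)^q,\qquad H_t^*=K_*(\mu N_t)^{q_*},\\
R_t^*(\phi)=\exp\big(-\mu^{2q_*}H_t^*\big)\Big(h\wedge\inf_{0<\delta\le h}\Big\{\delta\Big/\int_t^{t+\delta}\phi_s^2\,ds\Big\}\Big),
\end{gather*}
where $\phi=0$ after time $T$ and $\delta/0=\infty$.

\begin{theorem}\label{main}
There are universal constants $K\ge12$ and $q\ge1$ such that, under {\bf H1}--{\bf H4},
\begin{equation}\label{lower}
\PR(\cT(R))\ge\exp\Big(-\int_0^TH_t\Big(\frac1h+\frac1{R_t}+\phi_t^2\Big)dt\Big).
\end{equation}
Set $h_0=h\wedge1\wedge T$, $q_*=q+2$ and $K_*=12K+\log(h/h_0)$. If $R_t\le R_t^*(\phi)$ for all $t\in[0,T]$, then
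\begin{equation}\label{twosided}
\exp\Big(-\int_0^TH_t\Big(\frac1{R_t}+\phi_t^2\Big)dt\Big)\le\PR(\cT(R))\le\exp\Big(-\frac1{12\mu}\int_0^T\Big(\frac1{R_t}+\phi_t^2\Big)dt\Big),
\end{equation}
and also
\begin{equation}\label{variant}
\PR(\cT(R))\le\exp\Big(-\int_0^TH_t\Big(\frac{e^{-H_t^*}}{R_t}+\phi_t^2\Big)dt\Big).
\end{equation}
\end{theorem}

\begin{remark}
The tube theorem of \cite[Section 2]{P} consists of \eqref{lower} and of \eqref{twosided} with $e^{-H_t}$ in place of $1/(12\mu)$. It follows from Theorem \ref{main}, since $e^{-H_t}\le1/H_t\le1/(12\mu)$. Inequality \eqref{variant} is the form of the upper bound given in \cite[Section 5]{P}.
\end{remark}

\subsection{Examples and comments}

All four constants are universal when $h\le1\wedge T$. In \cite[Section 5]{P} they are called universal; the proof there takes $h\le1$, but no relation between $h$ and $T$ is stated. The next two examples show that the upper bound is false with universal constants if either $h\le T$ or $h\le1$ is dropped. Some correction such as our term $\log(h/h_0)$ is therefore necessary. The examples are not used in the proof.

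\begin{example}[Short horizon]
Let $\s=(1,0)$, $b(y)=(0,y^1)$, $x_0=0$ and $\phi=0$. Then $x_t=0$, $A$ is the identity and $X_t=(W_t,\int_0^tW_s\,ds)$. The hypotheses hold for every $T$ with $\lambda_t=\mu=h=1$ and $n_t=3$. With universal constants, a fixed small $R>0$ would be allowed for every $T$, and the upper bound would read $\PR(\cT(R))\le e^{-cT}$ with $c>0$ independent of $T$. But for $T\le R$,
\[
1-\PR(\cT(R))\le\PR\Big(\sup_{t\le T}|W_t|>\sqrt{R/2}\Big)\le2e^{-R/(4T)},
\]
which is $o(T)$ as $T\to0$.
\end{example}

\begin{example}[Large $h$]
Let $\chi$ be smooth, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Take $\s=(3\chi,0)$, $b=(0,y^1\chi)$, $x_0=0$ and $\phi=0$. The hypotheses hold with $\lambda_t=\mu=1$, $n_t=5$ and any $h$. With universal constants, $R=1$ would be allowed for $h=T$ large. The sections of this tube are discs of radius $3$, whereas $|X_t|\le2$ for all $t$. Hence $\PR(\cT(1))=1$.
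\end{example}

\section{Barriers and exit estimates}\label{sec:barriers}

In this section $\ve=1/50$, $r:[0,T]\to(0,\infty)$ is a continuous deterministic function, and $\Lambda_t=\int_0^tds/r_s$.

\begin{proposition}\label{exit}
Let $Z=(U,V)$ be a continuous adapted process with $Z_0=0$, and let $\tau=\inf\{t:|Z_t|>1\}\wedge T$. Suppose that on $[0,\tau]$
\begin{equation}\label{model}
dZ_t=(e_1+\alpha_t)\,\frac{dW_t}{\sqrt{r_t}}+(U_te_2+\gamma_t)\,\frac{dt}{r_t},
\end{equation}
where $\alpha,\gamma$ are progressively measurable and $|\alpha_t|,|\gamma_t|\le\ve$ for almost every $t\le\tau$. Then
\[
e^{-16\Lambda_T}\le\PR\Big(\sup_{t\le T}|Z_t|\le1\Big)\le2e^{-\Lambda_T/3}.
\]
\end{proposition}

\begin{proof}
Let $\Gamma=\{\sup_{t\le T}|Z_t|\le1\}$. We have $\tau=T$ on $\Gamma$ and $|Z_\tau|=1$ outside $\Gamma$. For a $C^2$ function $F$ of $z=(u,v)$, put
\[
\cL_tF=\tfrac12\nabla^2F(e_1+\alpha_t,e_1+\alpha_t)+\langle\nabla F,\,ue_2+\gamma_t\rangle .
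\]
All integrands being bounded up to time $\tau$, It\^o's formula gives, for $c\in\R$,
\begin{equation}\label{ito}
\E\big[e^{c\Lambda_\tau}F(Z_\tau)\big]=F(0)+\E\int_0^\tau e^{c\Lambda_t}(\cL_tF+cF)(Z_t)\,\frac{dt}{r_t}.
\end{equation}

\emph{Upper bound.} Let $g=2-u^2$. On the unit disc we have $1\le g\le2$ and
\[
\cL_tg=-(1+\alpha_t^1)^2-2u\gamma_t^1\le-1+4\ve\le-g/3 .
\]
By \eqref{ito}, $e^{\Lambda_T/3}\,\PR(\Gamma)\le\E[e^{\Lambda_\tau/3}g(Z_\tau)]\le g(0)=2$.

\emph{Lower bound.} Let
\[
Q=u^2+9v^2+(u+3v)^2=2u^2+6uv+18v^2,\qquad D=1-Q,\qquad f=D_+^3 .
\]
The function $f$ is $C^2$, takes values in $[0,1]$, and vanishes for $|z|\ge1$ because $Q\ge|z|^2$. We claim that
\begin{equation}\label{sub}
\cL_tf\ge-16f .
\end{equation}
Given this, \eqref{ito} yields $1=f(0)\le\E[e^{16\Lambda_\tau}f(Z_\tau)]\le e^{16\Lambda_T}\PR(\Gamma)$, which is the lower bound.

Both sides of \eqref{sub} vanish where $Q\ge1$, so assume $Q<1$. Then $|u+3v|\le1$. The matrix of $Q$ has trace $20$, so $|\nabla Q|\le2\sqrt{20}\le9$ and
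\[
Q(e_1+\alpha_t)=2+4\alpha_t^1+6\alpha_t^2+Q(\alpha_t)\le2+\sqrt{52}\,\ve+20\ve^2\le2+8\ve .
\]
The form $Q$ was chosen to satisfy
\begin{equation}\label{identity}
u\,\partial_vQ=3(u+3v)\,\partial_uQ-3Q ;
\end{equation}
both sides equal $6u^2+36uv$. Put $m=\langle\nabla Q,e_1+\alpha_t\rangle$, so that $|\partial_uQ|\le|m|+9\ve$. Then
\begin{align*}
\cL_tQ&=Q(e_1+\alpha_t)+u\,\partial_vQ+\langle\nabla Q,\gamma_t\rangle\\
&\le(2+8\ve)+3(|m|+9\ve)-3(1-D)+9\ve\;\le\;3|m|+3D,
\end{align*}
because $44\ve\le1$. By the chain rule and the inequality $m^2-3|m|D\ge-\frac94D^2$,
\[
\cL_tf=3Dm^2-3D^2\cL_tQ\ge3D\big(m^2-3|m|D-3D^2\big)\ge-\tfrac{63}4D^3\ge-16f .\qedhere
\]
\end{proof}

\begin{remark}
The mixed term of $Q$ is where the weak H\"ormander condition acts. At the two points of the ellipse $\{Q=1\}$ where $\partial_uQ=0$, the noise is tangent to the boundary. There \eqref{identity} gives $\frac12\partial_u^2Q+u\,\partial_vQ=-1$. The transport thus pushes the process inwards, with a margin that survives the perturbation.
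\end{remark}

\section{Development of the diffusion along the skeleton}\label{sec:development}

\begin{lemma}\label{frame}
There are universal constants $K_0\ge100$ and $q_0\ge1$ with the following property. Assume {\bf H1}--{\bf H3}. Let $r:[0,T]\to(0,\infty)$ be Lipschitz with constant $1/100$, and suppose that
\begin{equation}\label{small}
K_0N_t^{q_0}\,r_t\,(1+\phi_t^2)\le1\qquad\text{for almost every }t .
\end{equation}
Then $Z_t=A_{r_t}(x_t)^{-1}(X_t-x_t)$ satisfies the assumptions of Proposition \ref{exit}. Consequently
\begin{equation}\label{regular}
\exp\Big(-16\int_0^T\frac{dt}{r_t}\Big)\le\PR(\cT(r))\le2\exp\Big(-\frac13\int_0^T\frac{dt}{r_t}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $M_t=A_{r_t}(x_t)$ is invertible and absolutely continuous in $t$. Differentiating $M_tZ_t=X_t-x_t$, with \eqref{sde} in It\^o form, we get $M_t\,dZ_t=\s(X_t)\,dW_t+B_t\,dt$, where
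\begin{equation}\label{drift}
B_t=\tfrac12\partial_\s\s(X_t)+b(X_t)-b(x_t)-\phi_t\s(x_t)-\dot M_tZ_t .
\end{equation}
Thus $Z=(U,V)$ satisfies \eqref{model} with
\[
\alpha_t=r_t^{1/2}M_t^{-1}\s(X_t)-e_1,\qquad\gamma_t=r_tM_t^{-1}B_t-U_te_2 ,
\]
and we have to bound these two vectors when $|Z_t|\le1$.

Fix such a time $t$, outside a null set, and drop it from the notation. Functions written without argument are evaluated at $x=x_t$. We denote by $O(a)$ a scalar or a vector of norm at most $CN_t^pa$, where $C,p$ are universal and do not depend on $K_0,q_0$. Note that $r\le1$ by \eqref{small}, and that $n_t,1/\lambda_t\le N_t$. We have
\[
X-x=r^{1/2}U\s+r^{3/2}V\beta=r^{1/2}U\s+O(r^{3/2}).
\]
For $K_0,q_0$ large, \eqref{small} gives $|X-x|<1$, so {\bf H2} and {\bf H3} hold on the segment from $x$ to $X$.

Differentiating the identity $(\nabla\s)\s=\kappa\s$ in the direction $\s$ gives
\[
\nabla^2\s(\s,\s)+\kappa^2\s=(\partial_\s\kappa)\s+\kappa^2\s .
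\]
Hence the first two derivatives of $\s$ along $\s$ are parallel to $\s$, and Taylor's formula gives
\begin{align}
\s(X)&=\big(1+\kappa\,r^{1/2}U+\tfrac12(\partial_\s\kappa)\,rU^2\big)\s+O(r^{3/2})
=\big(1+O(r^{1/2})\big)\s+O(r^{3/2}),\label{taylors}\\
b(X)-b&=r^{1/2}U\,\partial_\s b+O(r).\label{taylorb}
\end{align}
In particular $\partial_\s\s(X)=\kappa(X)\s(X)=O(1)\s+O(r^{3/2})$. Next, $\dot x=\phi\s+b$, so that $(\nabla\s)\dot x=\phi\kappa\s+\partial_b\s$. Setting $w=\frac12(U,3V)^T$, we find
\begin{equation}\label{mdot}
\begin{split}
\dot MZ&=\frac{\dot r}{r}Mw+r^{1/2}U(\nabla\s)\dot x+r^{3/2}V(\nabla\beta)\dot x\\
&=\frac{\dot r}{r}Mw+r^{1/2}U(\phi\kappa\s+\partial_b\s)+O\big(r^{3/2}(1+|\phi|)\big).
\end{split}
\end{equation}
We insert these expansions in \eqref{drift}. The terms $\partial_\s b$ from \eqref{taylorb} and $\partial_b\s$ from \eqref{mdot} combine into the bracket $\beta$:
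\begin{equation}\label{B}
B=r^{1/2}U\beta+O(1+|\phi|)\,\s+O\big(r(1+|\phi|)\big)-\frac{\dot r}{r}Mw .
\end{equation}
By the definition of $M$ and by {\bf H1},
\[
M^{-1}\s=r^{-1/2}e_1,\qquad M^{-1}\beta=r^{-3/2}e_2,\qquad|M^{-1}\xi|\le r^{-3/2}|\xi|/\lambda_t .
\]
Applying $M^{-1}$ to \eqref{taylors} and \eqref{B}, we obtain
\[
\alpha=O(r^{1/2}),\qquad\gamma=O\big(r^{1/2}(1+|\phi|)\big)-\dot r\,w .
\]
By \eqref{small}, $r^{1/2}(1+|\phi|)\le(2/(K_0N_t^{q_0}))^{1/2}$. So both $O$-terms have norm at most $1/200$ if $K_0,q_0$ are large enough. Since $|\dot r\,w|\le3/200$, we conclude that $|\alpha|,|\gamma|\le1/50$.

Finally, $\cT(r)=\{\sup_{t\le T}|Z_t|\le1\}$, so \eqref{regular} follows from Proposition \ref{exit}.
\end{proof}

\section{Tube estimates of the diffusion process}\label{sec:tube}

\begin{proof}[Proof of Theorem \ref{main}]
We take $K=32K_0$ and $q=2q_0+1$, and compare $\cT(R)$ with tubes to which Lemma \ref{frame} applies.

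\medskip\noindent
STEP 1 (Lipschitz radii): Let $\rho\in L(\nu,h)$ with $0<\rho\le h/100$, and define
\[
r_t=\inf_{s\in[0,T]}\Big(\rho_s+\frac{|t-s|}{100}\Big).
\]
This function is Lipschitz with constant $1/100$, and
\begin{equation}\label{envelope}
\rho_t/\nu\le r_t\le\rho_t .
\end{equation}
For the right inequality, take $s=t$. For the left one, note that $\rho_s\ge\rho_t/\nu$ if $|t-s|\le h$, and that $|t-s|/100\ge\rho_t$ otherwise.

\medskip\noindent
STEP 2 (Lower bounds): Put
\[
\psi_t=\frac1h+\frac1{R_t}+\phi_t^2,\qquad\rho_t=\frac1{K_0N_t^{q_0}\psi_t}.
\]
By {\bf H4}, $\psi\in L(\mu,h)$ and $N\in L(\mu^2,h)$, so $\rho\in L(\mu^q,h)$. Moreover $\rho\le h/100$ and $\rho\le R$. Let $r$ be given by STEP 1. It satisfies \eqref{small}, because $r\le\rho$ and $1+\phi^2\le\psi$. By \eqref{envelope}, $16/r_t\le16\mu^qK_0N_t^{q_0}\psi_t\le H_t\psi_t/2$. Hence \eqref{regular} gives
\[
\PR(\cT(R))\ge\PR(\cT(r))\ge\exp\Big(-\frac12\int_0^TH_t\psi_t\,dt\Big).
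\]
This proves \eqref{lower}. If $R\le R^*(\phi)$, then $R\le h$ and $\psi/2\le1/R+\phi^2$, which proves the lower bound in \eqref{twosided}.

\medskip\noindent
STEP 3 (Upper bounds): Suppose that $R\le R^*(\phi)$. Our choice of $K_*,q_*$ ensures that $H_t^*\ge12\mu^2H_t+\log(h/h_0)$, and so $e^{H_t^*}\ge12\mu^2H_t\,h/h_0$. For $t<T$ and $\delta=h\wedge(T-t)$, {\bf H4} gives $\int_t^{t+\delta}\phi_s^2\,ds\ge\delta\phi_t^2/\mu$. The definition of $R^*(\phi)$ now yields
\begin{equation}\label{Rsmall}
R_t\le he^{-H_t^*}\le\frac{h_0}{12\mu^2H_t}\quad(t\le T),\qquad
R_t\phi_t^2\le\mu e^{-H_t^*}\le\frac1{12\mu H_t}\quad(t<T).
\end{equation}
Therefore STEP 1 applies to $\rho=\mu R\in L(\mu,h)$ and provides $r$ with $R\le r\le\mu R$. Condition \eqref{small} holds, since $\mu H_tR_t(1+\phi_t^2)\le1$ for $t<T$ by \eqref{Rsmall}. Writing $I=\frac1{6\mu}\int_0^Tdt/R_t$, we deduce from \eqref{regular} that
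\begin{equation}\label{prefactor}
\PR(\cT(R))\le\PR(\cT(r))\le2e^{-2I}.
\end{equation}
As $h_0\le T$, \eqref{Rsmall} gives $R_t\le T/(12\mu)$. Thus $I\ge2$ and $\PR(\cT(R))\le e^{-I}$. Using \eqref{Rsmall} once more, we have for $t<T$
\[
\frac1{12\mu}\Big(\frac1{R_t}+\phi_t^2\Big)\le\frac1{6\mu R_t},\qquad
H_t\Big(\frac{e^{-H_t^*}}{R_t}+\phi_t^2\Big)\le\frac{2\mu H_te^{-H_t^*}}{R_t}\le\frac1{6\mu R_t}.
\]
These two inequalities give the upper bound in \eqref{twosided} and \eqref{variant}, respectively.
\end{proof}

\begin{remark}
The inequality $h_0\le T$ served only to absorb the factor $2$ in \eqref{prefactor}. If $h\le1$, both upper bounds therefore hold for every $T>0$ with the universal value $K_*=12K$, provided they are multiplied by $2$. The proof also uses only three derivatives of $\s$ and two of $b$.
\end{remark}

\end{document}
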